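\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{opqn}{Open Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\ls}{\lambda_{\star}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Spectral gaps for reflection walks on $G\wr S_n$]{An Aldous-type theorem for arbitrary reflection walks on the complete monomial group}
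\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. We study the continuous-time random walk on $G\wr S_n$ in which every twisted transposition, and every element of $G^n$ supported on one coordinate, has its own rate. We prove that once $n$ exceeds an absolute constant, the spectral gap is attained in the permutation representation on $G\times\{1,\dots,n\}$ or in one of its twists by a linear character of $G$. This answers a question of Ghosh for all large $n$. The statement is false for $n=4$ and $n=6$. It follows from an asymptotically sharp lower bound for the smallest eigenvalue in each irreducible representation of bounded depth. The same bound proves Caputo's conjecture for hypergraphs with hyperedges of bounded size and sufficiently many vertices.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
In the interchange process, $n$ distinct marbles sit on the vertices $[n]:=\{1,\dots,n\}$ of a weighted graph, and the two marbles on an edge trade places at a rate equal to its weight. Aldous conjectured that this chain has the same spectral gap as the walk of a single marble. Caputo, Liggett and Richthammer proved the conjecture in \cite{CLR}.

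Cesi \cite{Cesi} found an analogue for the hyperoctahedral group, and Ghosh \cite{Ghosh} extended it to the complete monomial group $G\wr S_n$ over any finite group $G$. In Ghosh's setting each marble has an orientation in $G$. Exchanges leave orientations unchanged, and the marble at $w$ is rotated by $g$ at a rate of product form $y_w\alpha_g$. The gap is again that of one marble. Ghosh also showed that this can fail if an exchange rotates the two marbles involved, and asked which representation then carries the gap \cite[Open Question 1]{Ghosh}. Later work goes in other directions. Alon and Ghosh \cite{AG} (for $|G|=2$) and Zhu \cite{Zhu} keep the plain exchanges and allow arbitrary elements of $G^n$. Levhari and Puder \cite{LP} treat uniform resampling from the subgroups $G\wr S_B$, $B\subseteq[n]$.

In this article we answer Ghosh's question for all large $n$, uniformly in $G$, for the following process.

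\begin{defn}[Twisted interchange process]
Fix rates $x_{u,v}(g)=x_{v,u}(g^{-1})\geq0$ and $y_w(g)=y_w(g^{-1})\geq0$, where $u\neq v$ and $w$ lie in $[n]$ and $g\in G$. Each vertex carries one oriented marble. At rate $x_{u,v}(g)$ the marbles at $u<v$ trade places; the orientation of the one arriving at $u$ is multiplied on the left by $g$, and that of the other by $g^{-1}$. At rate $y_w(g)$ the orientation of the marble at $w$ is multiplied on the left by $g$.
\end{defn}

We now pass to the group algebra. The group $W:=G\wr S_n$ acts on $G\times[n]$ by
\[(g_1,\dots,g_n;\pi)\cdot(h,i)=(g_{\pi(i)}h,\pi(i)),\]
and $\mathcal{R}_n$ denotes the resulting permutation representation. Let $(g)^{(w)}\in G^n$ have $g$ in position $w$ and the identity $\mathbf e$ elsewhere. Let $(u,v)_g$ be the \emph{twisted transposition}, with permutation $(u,v)$, entries $g,g^{-1}$ in positions $u,v$, and $\mathbf e$ elsewhere. The process is the random walk driven by
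\[\Gn:=\sum_{u<v}\sum_{g\in G}x_{u,v}(g)\,(u,v)_g+\sum_{w=1}^n\sum_{g\in G}y_w(g)\,(g)^{(w)}.\]
Writing $\Gn=\sum_s\mathbf r(s)s$, we put $\Delta:=\sum_s\mathbf r(s)(1-s)$. For a representation $\rho$, let $\lambda_1(\Gn,\rho)$ be the smallest eigenvalue of $\rho(\Delta)$ and $\psi(\Gn,\rho)$ the smallest positive one. For the regular representation we write $\psi(\Gn)$; this is the spectral gap of the walk on the subgroup generated by the support of $\Gn$.

\emph{We assume throughout that the walk of one marble on $G\times[n]$ is irreducible}, and denote its gap by $\ls:=\psi(\Gn,\mathcal R_n)$. A linear (one-dimensional) character $\chi$ of $G$ gives the character $\widetilde\chi(g_1,\dots,g_n;\pi):=\chi(g_1\cdots g_n)$ of $W$.

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that, for every $n\geq n_0$, every finite group $G$ and every choice of rates,
\begin{equation}\label{eq:main}
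\psi(\Gn)=\min_{\chi}\psi(\Gn,\widetilde\chi\otimes\mathcal R_n),
\end{equation}
where $\chi$ runs over the linear characters of $G$. Every irreducible representation that attains the gap occurs in some $\widetilde\chi\otimes\mathcal R_n$. If $y_w(g)=0$ whenever $g\notin[G,G]$, then $\psi(\Gn)=\ls$.
\end{thm}

For cyclic $G$ the generators above are all the reflections of $W$, so the theorem covers arbitrary rates on the reflections of the complex reflection groups $G(r,p,n)$. The last assertion is the exact analogue of Aldous' conjecture. It applies when $G$ is perfect, and to the groups $G(r,r,n)$, among them the Weyl groups $D_n$.

Neither the twists nor the hypothesis on $n$ can be dropped. In Section \ref{sec:examples} we show that \eqref{eq:main} is false for $n=4$ and $n=6$, and that $n_0\geq9$. We do not determine the least value of $n_0$; the value given by the proof is very large. For plain exchanges no hypothesis on $n$ is needed, and a short argument removes the product form from Ghosh's theorem.

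\begin{prop}\label{prop:plain}
If $n\geq2$ and $x_{u,v}(g)=0$ for all $g\neq\mathbf e$, then $\psi(\Gn)=\ls$.
\end{prop}

Theorem \ref{thm:main} follows from a stronger estimate. The irreducible $W$-modules $V^\mu$ are indexed by Young $G$-diagrams $\mu$, which assign a partition $\mu(\sigma)$ to each $\sigma\in\widehat G$ and have $n$ boxes in total. We call
\[k(\mu):=n-\max\{\mu(\chi)_1:\chi\text{ a linear character of }G\}\]
the \emph{depth} of $\mu$, where $\nu_1$ is the length of the first row of $\nu$.

\begin{thm}\label{thm:depth}
For every integer $N\geq2$ and every $\eps\in(0,1)$ there is $n_0(N,\eps)$ such that, for every $n\geq n_0(N,\eps)$, every finite group $G$, every choice of rates and every $\mu$,
\[\lambda_1(\Gn,V^\mu)\geq(1-\eps)\min\{k(\mu),N\}\,\ls.\]
\end{thm}

The constant is optimal: for $x_{u,v}(\mathbf e)=1/n$, no other exchanges, and $y_w(g)=1$, we have $\ls=1$, while the lift of the Specht module $S^{(n-k,k)}$ has eigenvalue $k(n-k+1)/n$. For trivial $G$, Alon \cite[Theorem 1.7]{Alon} proved the bound $ck\ls$, with a universal constant $c>0$, for all $k\leq n/2$. Theorem \ref{thm:depth} gives the sharp constant for bounded $k$.

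The sharp constant has a consequence for hypergraphs. For $B\subseteq[n]$ let $J_B\in\C[S_n]$ be the average of the permutations supported in $B$. Caputo conjectured that Aldous' statement extends to $\sum_B\alpha_B(1-J_B)$ for all $\alpha_B\geq0$; see \cite{AKP,LP} for the known cases.

\begin{cor}\label{cor:caputo}
For every $r\geq2$ there is $n_0(r)$ with the following property. If $n\geq n_0(r)$ and the weights $\alpha_B\geq0$ vanish for $|B|>r$, then the smallest eigenvalue of $\sum_B\alpha_B(1-J_B)$ over all non-trivial irreducible representations of $S_n$ is attained in $S^{(n-1,1)}$.
\end{cor}

By the main theorem of \cite{LP}, the gap does not change when each $J_B$ is replaced by the average over $G\wr S_B$. So the corollary also holds for those walks on $G\wr S_n$.

The proofs in \cite{CLR,Cesi,Ghosh} remove one vertex at a time. The small counterexamples obstruct such an induction here, and we remove one \emph{marble} at a time instead. A representation of depth $k$ is realised on $k$ marbles. A marble far from the others contributes at least $\ls$ to the eigenvalue, up to a small error, and a low eigenfunction cannot keep all its marbles close to others. This dichotomy is modelled on the Hunziker--van Winter--Zhislin theorem for many-body Schr\"odinger operators. Large depths are handled by a separate, cruder bound.

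\emph{Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:GwrSn} realises the irreducible $W$-modules on tuples of marbles. Section \ref{sec:proof} proves the four statements above. Section \ref{sec:examples} contains the examples and an open question.}

\section{Notation and preliminaries}\label{sec:prelim}
\subsection{Representation theory background}
All representations are unitary, and inner products are linear in the second variable. Matrices carry the Hilbert--Schmidt norm unless we say otherwise. The letter $C$ denotes absolute constants. For a partition $\nu$, let $\cont(\nu)$ be the sum of the contents (column index minus row index) of its boxes. Put $W_m:=G\wr S_m\leq W$.

\begin{thm}[{\cite[Theorems 6.5 and 6.6]{MS}}]\label{thm:MS}
The irreducible constituents of the restriction of $V^\mu$ to $W_{n-1}$ are indexed by the diagrams obtained from $\mu$ by removing one box. The element $|G|^{-1}\sum_{u<v}\sum_g(u,v)_g$, a multiple of the sum of the Young--Jucys--Murphy elements, acts on $V^\mu$ as the scalar $\sum_{\sigma}\cont(\mu(\sigma))/\dim\sigma$.
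\end{thm}

\begin{thm}[Araki and Yamagami \cite{AY}]\label{thm:AY}
For matrices $X,Y$ of the same size,
\[\|(XX^*)^{1/2}-(YY^*)^{1/2}\|\leq\sqrt2\,\|X-Y\|.\]
\end{thm}

\subsection{Random walks and the spectral gap}
In any representation of $W$,
\begin{equation}\label{eq:form}
\ip{\Psi}{\Delta\Psi}=\frac12\sum_s\mathbf r(s)\|\Psi-s\Psi\|^2.
\end{equation}
Put $c_{uv}:=\sum_gx_{u,v}(g)$ and $d_u:=\sum_{v\ne u}c_{uv}$. Let $M_j$ be the operator $\sum_{u<v}c_{uv}(1-(u,v))$ on functions of $j$-element subsets of $[n]$. Then $M:=M_1$ is the Laplacian of the underlying weighted graph. Its gap $\gamma$ satisfies $\gamma\geq\ls>0$, and $p_t:=e^{-tM}$ satisfies
\begin{equation}\label{eq:heat}
\|p_t(u,\cdot)\|_2\leq n^{-1/2}+e^{-\gamma t},\qquad p_t(u,v)\geq n^{-1}-e^{-\gamma t}.
\end{equation}

\begin{thm}[{\cite[Theorems 1.1 and 2.3]{CLR}}]\label{thm:CLR}
On $\C[S_n]$, the operator $\sum_{u<v}c_{uv}(1-(u,v))$ is at least $\gamma$ on the orthogonal complement of the constants. Moreover, for $w\in[n]$ and numbers $a_u\geq0$ $(u\neq w)$, the octopus inequality
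\[\sum_{u<v;\;u,v\neq w}a_ua_v\big(1-(u,v)\big)\leq\Big(\sum_{u\ne w}a_u\Big)\sum_{u\neq w}a_u\big(1-(u,w)\big)\]
holds in every representation of $S_n$.
\end{thm}

The next result is the negative correlation inequality for the symmetric exclusion process.

\begin{thm}[{Liggett \cite[Proposition VIII.1.7]{Liggett}}]\label{thm:Liggett}
For all $j$-element sets $S,A\subseteq[n]$ and $t\geq0$,
\[e^{-tM_j}(S,A)\leq\prod_{u\in A}(p_t\mathbb{I}_S)(u),\]
where $\mathbb I_S$ is the indicator function of $S$.
\end{thm}

An \emph{edge} is a triple $e=(u,v,g)$ with $u\neq v$. Its reverse is $\bar e=(v,u,g^{-1})$. We put $x_e:=x_{u,v}(g)$ and $t_e:=(u,v)_g$, so that $x_{\bar e}=x_e$ and $t_{\bar e}=t_e$. The sum $\sum_e$ runs over all edges, and $\sum_{\{e\}}$ over one edge from each pair $\{e,\bar e\}$. The set of edges starting at $u$ is $\mathcal E_u$. Inside a sum over $e$, the letters $u,v,g$ refer to $e=(u,v,g)$.

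\section{The representation theory of $G\wr S_n$}\label{sec:GwrSn}
We view the space $\V$ of $\mathcal R_n$ as the space of functions $F:[n]\to\C[G]$. Let $\V_0$ be the orthogonal complement of the constants. We have $\V=\V'\oplus\V''$, where each $F(u)$ is constant on $G$ for $F\in\V'$, and has sum zero for $F\in\V''$. For $e=(u,v,g)$ put $\nabla_eF:=F(u)-gF(v)$. Then $1-t_e=\nabla_e^*\nabla_e$ on $\V$.

Elements of $\V^{\otimes k}$ are functions of $k$ oriented marbles with positions $z_1,\dots,z_k$. Let $\HH_k\subseteq\V^{\otimes k}$ consist of the functions supported on distinct positions, and put $\HH_k^0:=\HH_k\cap\V_0^{\otimes k}$. Both are $W$-modules. For trivial $G$ the next lemma is standard, and it is also the starting point in \cite{Alon}.

\begin{lem}\label{lem:embed}
Let $\chi$ be a linear character of $G$. Then $V^\mu$ occurs in $\widetilde\chi\otimes\HH_k$ if and only if $\mu(\chi)_1\geq n-k$. If $\mu(\chi)_1=n-k$ and $k\geq1$, then $V^\mu$ occurs in $\widetilde\chi\otimes\HH^0_k$.
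\end{lem}
\begin{proof}
The module $\widetilde\chi\otimes\HH_k$ is induced from the character $\widetilde\chi$ of $W_{n-k}$, whose diagram is a single row at $\chi$. Frobenius reciprocity and Theorem \ref{thm:MS} give the first claim. Summing over the position and orientation of one marble is an intertwiner $\HH_k\to\HH_{k-1}$, and $\HH_k^0$ is the common kernel of these $k$ maps. If $\mu(\chi)_1=n-k$, then $V^\mu$ does not occur in $\widetilde\chi\otimes\HH_{k-1}$, so all these maps vanish on it.
\end{proof}

In particular, $k(\mu)\leq1$ exactly when $V^\mu$ occurs in some $\widetilde\chi\otimes\mathcal R_n$.

A \emph{potential} is a family $U=(U_w)_{w\in[n]}$ of positive semidefinite operators on $\C[G]$ that annihilate the constants. Let $U^{(i)}$ apply $U_{z_i}$ to the orientation of marble $i$. On $\V^{\otimes k}$ define
\[D_k:=\sum_{\{e\}}x_e(1-t_e)+\sum_{i=1}^kU^{(i)},\qquad L:=D_1.\]
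The operator $D_k$ is positive semidefinite and preserves $\HH_k$ and $\HH_k^0$. For $U_w=\sum_gy_w(g)(1-g)$, it agrees with $\Delta$ on $\HH_k$. The following is a discrete form of Kato's inequality.

\begin{lem}\label{lem:kato}
Let $\Phi\in\HH_k$ satisfy $D_k\Phi=E\Phi$, and let $I\subseteq[k]$ have $j$ elements. Let $\Pi_S$ be the projection onto the configurations with $\{z_i:i\in I\}=S$, and put $f(S):=\|\Pi_S\Phi\|$. Then $f\leq e^{tE}e^{-tM_j}f$ for all $t\geq0$.
\end{lem}
\begin{proof}
The operators $U^{(i)}$ commute with $\Pi_S$, and $\Pi_St_e=t_e\Pi_{t_eS}$. Hence
\[Ef(S)^2=\ip{\Pi_S\Phi}{D_k\Phi}\geq\sum_{\{e\}}x_e\big(f(S)^2-f(S)f(t_eS)\big).\]
So $M_jf\leq Ef$; this is trivial where $f$ vanishes. Since $e^{-tM_j}$ preserves positivity, $e^{tE}e^{-tM_j}f$ is non-decreasing in $t$.
\end{proof}

The last two lemmas of this section will be used for large depths.

\begin{lem}\label{lem:class}
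If $n\geq2$ and $\Phi\in V^\mu$ is a unit vector, then
\[\frac1{|G|}\sum_{u<v}\sum_g\|\Phi-(u,v)_g\Phi\|^2\geq\frac{nk(\mu)}4.\]
\end{lem}
\begin{proof}
Write $k=k(\mu)$. By Theorem \ref{thm:MS}, the left side equals $n(n-1)-2\sum_\sigma\cont(\mu(\sigma))/\dim\sigma$. Every partition satisfies $2\cont(\nu)\leq|\nu|(\nu_1-1)$. We have $\mu(\sigma)_1\leq n-k$ if $\sigma$ is linear, and $\dim\sigma\geq2$ otherwise. So the left side is at least $n\min\{k,(n-1)/2\}\geq nk/4$.
\end{proof}

For a subgroup $\mathfrak G\leq W$, we give $\C[\mathfrak G]$ the inner product in which $\mathfrak G$ is orthonormal.

\begin{lem}\label{lem:root}
To each subgroup $\mathfrak G\leq W$ and each $\Phi\in V^\mu$ one can attach $\Omega_{\mathfrak G}(\Phi)\in\C[\mathfrak G]$ so that:
\begin{enumerate}
\item $\|a\,\Omega_{\mathfrak G}(\Phi)\|=\|a\Phi\|$ for all $a\in\C[\mathfrak G]$;
\item $\|\Omega_{\mathfrak G}(\Phi)-\Omega_{\mathfrak G}(\Psi)\|\leq\sqrt2\,\|\Phi-\Psi\|$;
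\item $\Omega_{s\mathfrak Gs^{-1}}(s\Phi)=s\,\Omega_{\mathfrak G}(\Phi)s^{-1}$ for all $s\in W$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\omega:=\sum_{h\in\mathfrak G}\ip{h\Phi}{\Phi}h$. Decompose $V^\mu$ into $\mathfrak G$-isotypic parts. Write the $\pi$-component of $\Phi$ as a matrix $X_\pi$ on which $\mathfrak G$ acts by left multiplication by $\pi$. By Fourier inversion, $\pi(\omega)=\frac{|\mathfrak G|}{\dim\pi}X_\pi X_\pi^*$. So $\omega$ has a positive square root in $\C[\mathfrak G]$, which we take as $\Omega_{\mathfrak G}(\Phi)$. The Plancherel isometry sends it to $\big((X_\pi X_\pi^*)^{1/2}\big)_\pi$. This gives (1), and with Theorem \ref{thm:AY} it gives (2). Property (3) holds for $\omega$, and hence for its square root.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{Separating one marble}
Fix $k\geq2$ and a potential $U$, and write $D:=D_k$. On $\V\otimes\V^{\otimes(k-1)}$ put
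\[H:=L\otimes1+1\otimes D_{k-1},\qquad R_e:=(1-t_e)\otimes1,\qquad R_e':=1\otimes(1-t_e).\]
Under $H$, marble $1$ moves independently of the others. Since $1-t_e\otimes t_e=R_e+R_e'-R_eR'_e$,
\[Q:=H-D=\sum_{\{e\}}x_eR_eR_e'.\]

We measure closeness of vertices by the Green function $\kappa:=(1+M)^{-1}$. It is a symmetric stochastic matrix, and $\kappa(u,v)\leq\theta_u:=\kappa(u,u)$ by the maximum principle. For $u\neq v$ put
\[b(u,v):=c_{uv}\big(\theta_u-\kappa(u,v)\big)\geq0,\qquad\ell(u,v):=b(u,v)+b(v,u).\]
The diagonal entries of the identity $(1+M)\kappa=1$ give
\begin{equation}\label{eq:Z}
Z_u:=(1+d_u)\theta_u=1+\sum_{v\neq u}c_{uv}\kappa(u,v),\qquad\sum_{v\neq u}b(u,v)=1-\theta_u\leq1.
\end{equation}
The off-diagonal entries give $\sum_{a\neq u,v}c_{ua}(\kappa(u,v)-\kappa(a,v))=b(v,u)-\kappa(u,v)$. Adding the same identity with $u$ and $v$ exchanged, we obtain, as functions of two-element sets,
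\begin{equation}\label{eq:super}
M_2\kappa=\ell-2\kappa.
\end{equation}
Finally, with $\phi:=\mathbb I_{\{u\}}-\mathbb I_{\{v\}}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ell}
\ell(u,v)=c_{uv}\ip{\phi}{\kappa\phi}\geq\frac{c_{uv}\,\phi(u)^2}{(1+M)(u,u)}=\frac{c_{uv}}{1+d_u}.
\end{equation}

Let $\Psi\in\HH_k$ and $2\leq j\leq k$. Let $\Pi^j_{uv}$ be the projection onto the configurations with $z_1=u$ and $z_j=v$. Suppressing $j$, put
\[q(u,v):=\|\Pi^j_{uv}\Psi\|^2,\qquad\Gamma_e(u,v):=\|\Pi^j_{uv}(1-t_e)\Psi\|^2,\]
and define
\[\B_j(\Psi):=\sum_{u\neq v}\ell(u,v)q(u,v)+\sum_{u\ne v}\kappa(u,v)\sum_{\{e\}}x_e\Gamma_e(u,v),\]
where the last sum runs over all edges of the graph, independently of $(u,v)$. Let $\bar\kappa$ be multiplication by $\sum_{j\geq2}\kappa(z_1,z_j)$, and put $\|\Psi\|_\kappa^2:=\ip{\Psi}{\bar\kappa\Psi}$.

\begin{lem}\label{lem:cacc}
For $\Psi\in\HH_k$ we have $\sum_j\B_j(\Psi)\leq2\re\ip{\bar\kappa\Psi}{(1+D)\Psi}$.
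\end{lem}
\begin{proof}
For every pair $u\neq v$ and every edge $e$,
\[2\re\ip{\Pi^j_{uv}\Psi}{(1-t_e)\Psi}=\Gamma_e(u,v)+q(u,v)-q(t_eu,t_ev).\]
Multiply by $x_e\kappa(u,v)$ and sum. By \eqref{eq:super}, the terms containing $q$ add up to $\sum_{u\neq v}(\ell-2\kappa)q$. Now sum over $j$, and use $\ip{\bar\kappa\Psi}{U^{(i)}\Psi}\geq0$.
\end{proof}

The next lemma is the main estimate. Its constant does not depend on $G$.

\begin{lem}\label{lem:interaction}
For $\Psi\in\HH_k$ we have $\|(2+H)^{-1}Q\Psi\|^2\leq C\sum_j\B_j(\Psi)$.
\end{lem}
\begin{proof}
On $\V$ put $L^\circ:=\sum_{\{e\}}x_e\nabla_e^*\nabla_e\leq L$ and $\K:=(1+L^\circ)^{-1}$. Let $\iota_u:\C[G]\to\V$ be the inclusion at $u$. For $F\in\V$ and $f:=\|F(\cdot)\|$, we have
\[\|F(u)\|^2\leq\theta_u\ip{f}{(1+M)f}\leq\theta_u\ip{F}{(1+L^\circ)F}.\]
Equivalently,
\begin{equation}\label{eq:dia}
\iota_u^*\K\iota_u\leq\theta_u.
\end{equation}
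For $e=(u,v,g)$, define the operators $A_e:=x_e\iota_u^*\K\nabla_e^*$ and $B_e:=x_e\nabla_e\K\nabla_e^*$ on $\C[G]$.

\emph{Step 1: reduction to pairs of marbles.} Since $(2+a+a')^2\geq(1+a)(1+a')$ for $a,a'\geq0$, and $(1+L)^{-1}\leq\K$,
\[\|(2+H)^{-1}Q\Psi\|\leq\big\|\big(\K^{1/2}\otimes(1+D_{k-1})^{-1/2}\big)Q\Psi\big\|.\]
The operator $R_eR'_e$ kills every configuration unless marble $1$ and some other marble lie on $e$. Hence $\K^{1/2}Q\Psi=\sum_{\{e\}}x_eR'_e\Xi_e$, where $\K$ acts on the first factor and
\[\Xi_e:=\sum_{j\geq2}\K^{1/2}R_e\big(\Pi^j_{uv}+\Pi^j_{vu}\big)\Psi.\]
The $2(k-1)$ terms of $\Xi_e$ are orthogonal, because marbles $2,\dots,k$ occupy $\{u,v\}$ differently in each. Also $\sum_{\{e\}}x_e(R'_e)^2\leq2(1\otimes D_{k-1})$. By duality and the Cauchy--Schwarz inequality,
\[\|(2+H)^{-1}Q\Psi\|^2\leq2\sum_{\{e\}}x_e\|\Xi_e\|^2=2\sum_j\Lambda_j,\qquad\Lambda_j:=\sum_e\ip{\Pi^j_{uv}\Psi}{B_e\Pi^j_{uv}\Psi},\]
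where $B_e$ acts on the orientation of marble $1$. We fix $j$ and show that $\Lambda:=\Lambda_j$ is at most $C\B$, where $\B:=\B_j(\Psi)$.

\emph{Step 2: averaging over the position of marble $j$.} View $\Pi^j_{uv}\Psi$ as a matrix $X$ whose rows are indexed by the orientation of marble $1$, and put $\Omega(u,v):=(XX^*)^{1/2}$. Then $\|\Omega(u,v)\|^2=q(u,v)$ and $\Lambda=\sum_e\ip{\Omega(u,v)}{B_e\Omega(u,v)}$. Let $e=(u,v,g)$ and $e'=(u,v',g')$ with $v\neq v'$. The actions on marbles $2,\dots,k$ multiply $X$ on the right by a unitary matrix, which does not change $XX^*$. So Theorem \ref{thm:AY} gives
\begin{align}
\|\Omega(u,v)-g\Omega(v,u)g^{-1}\|^2&\leq2\Gamma_e(u,v),\label{eq:swap}\\
\|\Omega(v,u)-\Omega(v,v')\|^2&\leq2\Gamma_{e'}(v,u),\nonumber\\
\|\Omega(u,v')-g\Omega(v,v')g^{-1}\|^2&\leq2\Gamma_e(u,v').\nonumber
\end{align}
Therefore
\[\|\Omega(u,v)-\Omega(u,v')\|^2\leq6\big(\Gamma_e(u,v)+\Gamma_{e'}(v,u)+\Gamma_e(u,v')\big).\]
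Multiply by $x_e\kappa(u,v)\,x_{e'}\kappa(u,v')/Z_u$, and sum over $u$, $e$ and $e'$. For the three terms on the right use, in order,
\[\sum_{e'\in\mathcal E_u}x_{e'}\kappa(u,v')\leq Z_u,\qquad c_{uv}\kappa(u,v')\leq Z_u,\qquad c_{uv'}\kappa(u,v)\leq Z_u.\]
With $a_{uv}:=c_{uv}\kappa(u,v)$, we get
\[\sum_u\frac1{Z_u}\sum_{v,v'\neq u}a_{uv}a_{uv'}\|\Omega(u,v)-\Omega(u,v')\|^2\leq18\B.\]
Put $Y_u:=Z_u^{-1}\sum_{v\neq u}a_{uv}\Omega(u,v)$. By \eqref{eq:Z}, this is the mean of the matrices $\Omega(u,v)$ with masses $a_{uv}$ together with the zero matrix with mass $1$. The variance identity for this mean reads
\begin{multline*}
\|Y_u\|^2+\sum_va_{uv}\|\Omega(u,v)-Y_u\|^2\\
=\frac1{Z_u}\sum_va_{uv}q(u,v)+\frac1{2Z_u}\sum_{v,v'}a_{uv}a_{uv'}\|\Omega(u,v)-\Omega(u,v')\|^2.
\end{multline*}
By \eqref{eq:ell}, $a_{uv}/Z_u\leq\ell(u,v)$. Hence
\begin{equation}\label{eq:var}
\sum_u\|Y_u\|^2+\sum_{u\neq v}a_{uv}\|\Omega(u,v)-Y_u\|^2\leq10\B.
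\end{equation}
Let $(\xi_e)$ be either of the two families
\[\xi^1_e:=\Omega(u,v),\qquad\xi^2_e:=g\Omega(v,u)g^{-1}.\]
We claim that
\begin{equation}\label{eq:close}
\sum_e\theta_ux_e\|\xi_e-Y_u\|^2\leq C\B.
\end{equation}
Split $\theta_u$ as $\kappa(u,v)+(\theta_u-\kappa(u,v))$. The first part is bounded by \eqref{eq:var} and \eqref{eq:swap}. The second is at most $2\sum_{u\neq v}b(u,v)\big(q(u,v)+q(v,u)+\|Y_u\|^2\big)$, which is at most $C\B$ by \eqref{eq:Z} and \eqref{eq:var}.

\emph{Step 3: summation by parts.} This step is a matrix version of Foster's identity for effective resistances. From $\nabla_e=\iota_u^*-g\iota_v^*=-g\nabla_{\bar e}$ we get
\[B_e=A_e+gA_{\bar e}g^{-1}=gB_{\bar e}g^{-1}.\]
Since $\xi_e^2=g\xi^1_{\bar e}g^{-1}$, it follows that
\[\Lambda=\sum_e\ip{\xi_e^1}{A_e\xi_e^1}+\sum_e\ip{\xi_e^2}{A_e\xi_e^2},\]
and that $\Lambda=\sum_e\ip{\xi_e}{B_e\xi_e}$ for each family. For either family put $\zeta_e:=\xi_e-Y_u$, and write
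\[\ip{\xi_e}{A_e\xi_e}=\ip{Y_u}{A_eY_u}+\ip{Y_u}{A_e\zeta_e}+\ip{\zeta_e}{A_e\xi_e}.\]
First, $\sum_{e\in\mathcal E_u}A_e=\iota_u^*\K L^\circ\iota_u=1-\iota_u^*\K\iota_u\leq1$. So the first terms add up to at most $\sum_u\|Y_u\|^2\leq10\B$. Second, $\K L^\circ\K\leq\K$ and \eqref{eq:dia} give $\sum_{e\in\mathcal E_u}x_e\|\nabla_e\K\iota_uY_u\|^2\leq\theta_u\|Y_u\|^2$. Thus
\[\Big|\sum_e\ip{Y_u}{A_e\zeta_e}\Big|=\Big|\sum_ex_e\ip{\nabla_e\K\iota_uY_u}{\zeta_e}\Big|\leq\sum_u\|Y_u\|\Big(\theta_u\sum_{e\in\mathcal E_u}x_e\|\zeta_e\|^2\Big)^{1/2}\leq C\B\]
by \eqref{eq:var} and \eqref{eq:close}. Third, \eqref{eq:dia} gives
\[|\ip{\zeta_e}{A_e\xi_e}|=x_e\big|\ip{\K^{1/2}\iota_u\zeta_e}{\K^{1/2}\nabla_e^*\xi_e}\big|\leq(\theta_ux_e)^{1/2}\|\zeta_e\|\,\ip{\xi_e}{B_e\xi_e}^{1/2},\]
and these terms add up to at most $C\sqrt{\B\Lambda}$. Altogether $\Lambda\leq C\B+C\sqrt{\B\Lambda}$, so $\Lambda\leq C\B$.
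\end{proof}

\begin{prop}\label{prop:decouple}
Put $T:=2(2+D)^{-1}$ and $T_0:=2(2+H)^{-1}$. For $\Phi\in\HH_k$ and every integer $p\geq1$,
\[\|(T^p-T_0^p)\Phi\|\leq C2^p\|\Phi\|_\kappa.\]
\end{prop}
\begin{proof}
Let $\Psi:=T\Phi\in\HH_k$, so that $(1+D)\Psi=2\Phi-\Psi$. By Lemma \ref{lem:cacc},
\[0\leq\sum_j\B_j(\Psi)\leq4\|\Psi\|_\kappa\|\Phi\|_\kappa-2\|\Psi\|^2_\kappa\leq2\|\Phi\|_\kappa^2.\]
In particular $\|T\Phi\|_\kappa\leq2\|\Phi\|_\kappa$. Since $T-T_0=(2+H)^{-1}QT$, Lemma \ref{lem:interaction} gives $\|(T-T_0)\Phi\|\leq C\|\Phi\|_\kappa$. Now use $0\leq T_0\leq1$ and $T^p-T_0^p=\sum_{i=0}^{p-1}T_0^{p-1-i}(T-T_0)T^i$.
\end{proof}

\subsection{Small depth}
From now on, ``$n$ is large'' means that $n$ exceeds a number depending only on $N$ and $\eps$.

\begin{prop}\label{prop:few}
Let $N\geq2$ and $\eps\in(0,1)$, and let $n$ be large. Let $U$ be a potential such that $L\geq\lambda>0$ on $\V_0$. Then, for $1\leq k\leq\log^2n$,
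\[D_k\geq(1-\eps)\min\{k,N\}\lambda\quad\text{on }\HH^0_k.\]
\end{prop}
\begin{proof}
Rescale the rates and the potential so that $\lambda=1$. Since $L$ acts as $M$ on $\V'$, we have $\gamma\geq1$. We use induction on $k$; the case $k=1$ is the hypothesis. Let $k\geq2$ and $N':=\min\{k,N\}$. Suppose that $\Phi\in\HH_k^0$ is a unit eigenvector of $D$ with eigenvalue $E<(1-\eps)N'$. The $H$-invariant space $\V_0\otimes\HH^0_{k-1}$ contains $\Phi$, and on this space the induction hypothesis gives
\begin{equation}\label{eq:free}
H\geq1+(1-\eps)(N'-1)\geq E+\eps.
\end{equation}
Put $m:=\log^3n$. Call distinct vertices \emph{near}, written $u\sim v$, if $\kappa(u,v)>1/m$. Since $\kappa$ is stochastic, each vertex is near at most $m$ others. A marble is \emph{isolated} if it is near no other marble.

\emph{Isolated marbles.} Let $\Phi_i$ be the restriction of $\Phi$ to the configurations in which marble $i$ is isolated. Then $\|\Phi_1\|_\kappa^2\leq k/m\leq1/\log n$. By Proposition \ref{prop:decouple} and \eqref{eq:free},
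\[\Big(\frac2{2+E}\Big)^p\|\Phi_1\|^2=\ip{T^p\Phi_1}{\Phi}\leq\|T_0^p\Phi\|+\frac{C2^p}{\sqrt{\log n}}\leq\Big(\frac2{2+E+\eps}\Big)^p+\frac{C2^p}{\sqrt{\log n}}.\]
As $E\leq N$, this gives
\[\|\Phi_1\|^2\leq\Big(\frac{2+N}{2+N+\eps}\Big)^p+\frac{C(2+N)^p}{\sqrt{\log n}}.\]
Choosing first $p$ and then $n$ large, we get $\|\Phi_1\|^2\leq1/(2N)$. Relabelling the marbles gives the same bound for every $\Phi_i$.

\emph{Clustered marbles.} Let $I\subseteq[k]$ have $j$ elements, where $N'\leq j\leq2N$, and let $f$ be as in Lemma \ref{lem:kato}. Let $\mathcal A$ be the family of $j$-element subsets of $[n]$ in which every vertex is near another one. Take $t:=\log n/(4\gamma)$. The operator norm of a symmetric non-negative matrix is at most its largest row sum. So, by Theorem \ref{thm:Liggett},
\[\|\mathbb I_{\mathcal A}e^{-tM_j}\|_{\rm op}^2=\|\mathbb I_{\mathcal A}e^{-2tM_j}\mathbb I_{\mathcal A}\|_{\rm op}\leq\max_S\sum_{A\in\mathcal A}\prod_{u\in A}\varrho_S(u),\qquad\varrho_S:=p_{2t}\mathbb I_S.\]
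By \eqref{eq:heat}, $\|\varrho_S\|_2\leq2jn^{-1/2}$. Each $A\in\mathcal A$ is a disjoint union of stars with at least two vertices, taken from a minimal edge cover of $A$ in the graph $\sim$. The stars with $s\geq2$ vertices have total weight at most
\[\sum_u\varrho_S(u)\Big(\sum_{v\sim u}\varrho_S(v)\Big)^{s-1}\leq\|\varrho_S\|_2\big(m\|\varrho_S\|_2\big)^{s-1}.\]
Summing over the sizes of the stars gives $\|\mathbb I_{\mathcal A}e^{-tM_j}\|_{\rm op}^2\leq(4jm)^jn^{-j/2}$. On the other hand, $e^{2tE}\leq n^{E/2}\leq n^{(j-\eps)/2}$. Since $\|f\|_2=1$, Lemma \ref{lem:kato} yields
\[\|\mathbb I_{\mathcal A}f\|_2^2\leq(8Nm)^{2N}n^{-\eps/2}.\]

\emph{Conclusion.} If none of the marbles $1,\dots,N'$ is isolated, choose for each of them a marble near it. These marbles and their chosen partners form a set $I$ as above, whose set of positions lies in $\mathcal A$. At most $k^N$ sets $I$ arise in this way. Hence
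\[1=\|\Phi\|^2\leq\frac12+k^N(8Nm)^{2N}n^{-\eps/2}.\]
This is false for large $n$, uniformly in $k\leq\log^2n$.
\end{proof}

We next allow a twist by a linear character.

\begin{prop}\label{prop:twist}
Let $N\geq2$ and $\eps\in(0,1)$, and let $n$ be large. If $1\leq k(\mu)\leq\log^2n$, then
\[\lambda_1(\Gn,V^\mu)\geq(1-\eps)^2\min\{k(\mu),N\}\ls.\]
\end{prop}
\begin{proof}
Put $k:=k(\mu)$ and $E:=\lambda_1(\Gn,V^\mu)$. We may assume that $E\leq N\ls$. By Lemma \ref{lem:embed} there are a linear character $\chi$ and a unit vector $\Phi\in\widetilde\chi\otimes\HH_k^0$ with $\Delta\Phi=E\Phi$. Note that $\widetilde\chi(t_e)=1$. The part of $\Delta$ belonging to a vertex $w$ acts as the scalar
\[\omega_w:=\frac12\sum_gy_w(g)|1-\chi(g)|^2\]
if $w$ is vacant. Otherwise it acts on the orientation of the marble at $w$ as the positive semidefinite operator $\sum_gy_w(g)(1-\chi(g)g)$. Let $U_w$ agree with this operator on the sum-zero part of $\C[G]$ and vanish on the constants. Then $U$ is a potential, and $E\geq\ip{\Phi}{D_k\Phi}$. By Proposition \ref{prop:few}, it suffices to show that $L\geq(1-\eps)\ls$ on $\V_0$.

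On $\V'\cap\V_0$ we have $L\geq\gamma\geq\ls$. Suppose that $L$ has a unit eigenvector $F\in\V''$ with eigenvalue $\eta<(1-\eps)\ls$. Lemma \ref{lem:kato} with $t=\log n/(2\gamma)$, together with \eqref{eq:heat}, gives
\[\delta:=\max_u\|F(u)\|\leq2n^{-\eps/2}.\]
Let $h(u)\in[0,1]$ be the norm of the restriction of $\Phi$ to the configurations in which $u$ is vacant. For $e=(u,v,g)$ we have $|h(u)-h(v)|\leq\|\Phi-t_e\Phi\|$. Hence
\[\sum_u\big(1-h(u)^2\big)=k,\qquad\sum_{\{e\}}x_e|h(u)-h(v)|^2\leq2E,\qquad\sum_w\omega_wh(w)^2\leq E.\]
We use $hF\in\V''$ as a test function for the untwisted operator $\mathcal R_n(\Delta)$. It satisfies $\|hF\|^2\geq1-k\delta^2$ and
\begin{align*}
\|\nabla_e(hF)\|&\leq\|\nabla_eF\|+\delta|h(u)-h(v)|,\\
h(w)\|F(w)-gF(w)\|&\leq\|F(w)-\chi(g)gF(w)\|+\delta h(w)|1-\chi(g)|.
\end{align*}
By Minkowski's inequality,
\[\sqrt{\ls(1-k\delta^2)}\leq\ip{hF}{\mathcal R_n(\Delta)hF}^{1/2}\leq\sqrt\eta+\delta\sqrt{3E}\leq\sqrt{\ls}\big(\sqrt{1-\eps}+\delta\sqrt{3N}\big).\]
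This is false for large $n$.
\end{proof}

\subsection{Large depth}
The doubling argument in the next proof is due to Alon and Kozma \cite{AK}. Its heat-kernel form goes back to Hermon, Kozma and Salez; see \cite{Alon}.

\begin{prop}\label{prop:many}
If $n$ exceeds an absolute constant, then for every $\mu$,
\[\lambda_1(\Gn,V^\mu)\geq\frac{k(\mu)\ls}{C\log n}.\]
\end{prop}
\begin{proof}
Let $\Phi\in V^\mu$ be a unit eigenvector with eigenvalue $E:=\lambda_1(\Gn,V^\mu)$. Put
\[\beta(u,v):=\min_g\|\Phi-(u,v)_g\Phi\|^2\quad(u\neq v),\qquad\beta(u,u):=0.\]

\emph{Step 1: the best twist.} Fix $w$. For $u\neq w$ choose $g_u$ attaining $\beta(u,w)$, and put $g_w:=\mathbf e$. Conjugation by $(g_1,\dots,g_n)\in G^n$ sends $(u,v)_{\mathbf e}$ to $(u,v)_{g_ug_v^{-1}}$. Apply the octopus inequality to this conjugate of $S_n$. For every symmetric stochastic matrix $P$ it gives
\[\sum_{u<v;\;u,v\neq w}P(w,u)P(w,v)\beta(u,v)\leq\big(1-P(w,w)\big)\sum_uP(w,u)\beta(u,w).\]
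Add the pairs containing $w$ to both sides, and sum over $w$. With $\beta(P):=\sum_{u<v}P(u,v)\beta(u,v)$, the result is $\beta(P^2)\leq2\beta(P)$. Therefore
\[\beta(p_t)\leq\lim_{i\to\infty}2^i\beta(p_{t/2^i})=t\sum_{u<v}c_{uv}\beta(u,v)\leq2tE.\]
For $t=\log(2n)/\gamma$, all entries of $p_t$ are at least $1/(2n)$ by \eqref{eq:heat}. Hence
\begin{equation}\label{eq:best}
\sum_{u<v}\beta(u,v)\leq4n\log(2n)E/\ls.
\end{equation}

\emph{Step 2: all twists.} For a two-element set $B\subseteq[n]$, let $W_B\cong G\wr S_2$ be the subgroup supported on $B$. The group $W$ acts on $\mathcal M:=\bigoplus_B\C[W_B]$ by conjugation. Each basis element is fixed by a conjugate of $W_{n-2}$, so every irreducible constituent of $\mathcal M$ occurs in $\HH_2$. By Lemma \ref{lem:embed}, the non-trivial ones occur in $\HH^0_1$ or $\HH_2^0$. Proposition \ref{prop:few} with $N=2$ and $\eps=1/2$ then shows that $\Delta\geq\ls$ on the orthogonal complement of the $W$-fixed vectors of $\mathcal M$.

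Define $\Omega\in\mathcal M$ by $\Omega_B:=\Omega_{W_B}(\Phi)$, as in Lemma \ref{lem:root}. By part (3) of that lemma, $(s\Omega)_B=\Omega_{W_B}(s\Phi)$. A generator $s$ centralises all but at most $2n$ of the groups $W_B$. So part (2) gives $\|\Omega-s\Omega\|^2\leq4n\|\Phi-s\Phi\|^2$, and \eqref{eq:form} gives $\ip{\Omega}{\Delta\Omega}\leq4nE$. Thus the projection $\overline\Omega$ of $\Omega$ onto the fixed vectors satisfies
\begin{equation}\label{eq:inv}
\sum_B\|\Omega_B-\overline\Omega_B\|^2\leq4nE/\ls.
\end{equation}
Let $B=\{u,v\}$. The elements $(u,v)_g$, $g\in G$, are conjugate in $W_B$, and $\overline\Omega_B$ is central in $\C[W_B]$. So $\|(1-(u,v)_g)\overline\Omega_B\|$ does not depend on $g$. By Lemma \ref{lem:root}(1), for every $g$,
\[\|\Phi-(u,v)_g\Phi\|\leq\sqrt{\beta(u,v)}+4\|\Omega_B-\overline\Omega_B\|.\]
Square this, average over $g$, and sum over $B$. Lemma \ref{lem:class}, \eqref{eq:best} and \eqref{eq:inv} give
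\[\frac{nk(\mu)}4\leq\big(8\log(2n)+128\big)\frac{nE}{\ls}.\qedhere\]
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[\textbf{Proof of Theorem \ref{thm:depth}}]
The case $k(\mu)=0$ is trivial. For $1\leq k(\mu)\leq\log^2n$, apply Proposition \ref{prop:twist} with $\eps/2$ in place of $\eps$. For $k(\mu)>\log^2n$, Proposition \ref{prop:many} gives $\lambda_1(\Gn,V^\mu)\geq\ls\log n/C$, which exceeds $N\ls$ for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Take $n_0:=n_0(2,1/4)$. If $k(\mu)\geq2$, then Theorem \ref{thm:depth} gives
\[\lambda_1(\Gn,V^\mu)\geq\tfrac32\ls>\ls\geq\psi(\Gn).\]
So the gap is attained only in representations of depth at most one. By Lemma \ref{lem:embed}, these are the constituents of the modules $\widetilde\chi\otimes\mathcal R_n$. If $y_w(g)=0$ for $g\notin[G,G]$, then each $\widetilde\chi$ is trivial on the support of $\Gn$, so every term of the minimum in \eqref{eq:main} equals $\ls$.
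\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:plain}}]
As in \cite{Zhu}, we apply the theorem of \cite{CLR} directly. The regular representation is $\HH_n=\C[S_n]\otimes\C[G]^{\otimes n}$, where the factors record the positions and the orientations of the marbles. Here $\Delta=\Delta_0+\sum_iU^{(i)}$ with $U_w=\sum_gy_w(g)(1-g)$, and the exchange part $\Delta_0$ acts on $\C[S_n]$ alone. Splitting each factor $\C[G]$ into constants and sum-zero functions gives $2^n$ invariant subspaces.

On the subspace where all factors are constant, the positive eigenvalues are at least $\gamma$, by Theorem \ref{thm:CLR}. On any other, some marble $i$ has a sum-zero factor, and we use $\Delta\geq\Delta_0+U^{(i)}$. The latter operator preserves the functions that depend on the positions only through $z_i$. On them it is a direct sum of copies of $L|_{\V''}$, so it is at least $\ls$. On their orthogonal complement, $\Delta_0\geq\gamma\geq\ls$ by Theorem \ref{thm:CLR}. Hence $\psi(\Gn)\geq\ls$, and the reverse inequality is clear.
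\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:caputo}}]
We may assume that $2\leq|B|\leq r$ throughout. Put
\[\Theta_B:=\frac1{|B|}\sum_{u<v;\;u,v\in B}\big(1-(u,v)\big),\qquad\Delta:=\sum_B\alpha_B\Theta_B,\qquad\Delta':=\sum_B\alpha_B(1-J_B).\]
The elements $\Delta$ and $\Delta'$ agree on $S^{(n-1,1)}$. Let $\gamma$ be their smallest eigenvalue there; we may assume $\gamma>0$. Let $\tau=(n-k,\tau')$ be a partition of $n$ with $k\geq2$. We must show that $\Delta'\geq\gamma$ on $S^\tau$.

Each constituent of the restriction of $S^\tau$ to $S_B$ has shape $\nu=(|B|-j,\nu')$ with $\nu'\subseteq\tau'$. So $j\leq\min\{k,r-1\}$. If $j=0$, both $\Theta_B$ and $1-J_B$ vanish on it. If $j\geq1$, then $1-J_B$ acts as $1$, and by Theorem \ref{thm:MS} the element $\Theta_B$ acts as
\[j-\frac1{|B|}\Big(\binom j2+\cont(\nu')\Big).\]
The integer $\binom j2+\cont(\nu')$ is non-negative, and it vanishes only if $\nu'$ is a column. We apply Theorem \ref{thm:depth} to $\Delta$, with $G$ trivial, $N=r$ and $\eps=r^{-2}$. There are three cases.
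\begin{itemize}
\item If $k\geq r$, then $\Delta\leq(r-1)\Delta'$ on $S^\tau$. So $\Delta'\geq(1-r^{-2})\frac r{r-1}\gamma\geq\gamma$.
\item If $k<r$ and $\tau'$ is not a column, then $\Delta\leq(k-1/r)\Delta'$ on $S^\tau$. Since $(1-r^{-2})k\geq k-1/r$, again $\Delta'\geq\gamma$.
\item If $\tau'$ is a column, then $S^\tau$ is the $k$th exterior power of $S^{(n-1,1)}$. As $1-(u,v)$ has rank one on $S^{(n-1,1)}$, it acts on the exterior power as a derivation. So each eigenvalue of $\Delta$ on $S^\tau$ is a sum of $k$ eigenvalues on $S^{(n-1,1)}$. Hence $k\Delta'\geq\Delta\geq k\gamma$.\qedhere
\end{itemize}
\end{proof}

\section{Examples and open question}\label{sec:examples}
In this section $G=\{\pm1\}$, and $\chi$ is its non-trivial character. Then $\V''$ consists of the functions with values in the line spanned by $\chi$. If $(u,v)_1$ and $(u,v)_{-1}$ have equal rates, their contributions to the $(u,v)$ entry of $\Delta$ on $\V''$ cancel.

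\begin{exa}[Theorem \ref{thm:main} fails for small $n$]\label{ex:ladder}
Let $n=2m$ with $m\geq2$, and identify the vertex set with $[m]\times\{1,2\}$. Give rate $1/m$ to the plain transposition of $(a,i)$ and $(a',i)$, for all $a\neq a'$ and both $i$. Give rate $1/2$ to each of the two twisted transpositions of $(a,1)$ and $(a,2)$. Set all other rates to zero. The support generates the Weyl group $D_n$. The eigenvalues of $\Delta$ are $0,1,2,3$ on $\V'$ and $1,2$ on $\V''$. So the right side of \eqref{eq:main} is $\ls=1$.

The symmetric functions in $\HH_2\cap(\V'')^{\otimes2}$ form the irreducible module of depth two indexed by $((n-2),(2))$. Among them, the functions with one marble at some $(a,1)$ and the other at some $(a',2)$ form a $\Delta$-invariant subspace. Writing such a function as $f(a,a')$, we have
\[\Delta f=2f-\mathbb E_af-\mathbb E_{a'}f+2\,\mathbb I_{\{a\neq a'\}}f,\]
where $\mathbb E$ averages over the indicated variable. For the constant function $\mathbf 1$ and $\delta:=\mathbb I_{\{a=a'\}}$, this gives $\Delta\mathbf 1=2\cdot\mathbf 1-2\delta$ and $\Delta\delta=2\delta-\frac2m\mathbf 1$. So $2-2/\sqrt m$ is an eigenvalue.

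This eigenvalue is positive and smaller than $1$ for $m=2,3$, so \eqref{eq:main} is false for $n=4,6$. It equals $1$ for $m=4$, so Theorem \ref{thm:main} also fails for $n=8$. Thus $n_0\geq9$. The example also shows that, for even $n$, the bound of Theorem \ref{thm:depth} requires $\eps\geq\sqrt{2/n}$.

For $n=4$ the failure persists when the support generates all of $W$. Add the rate $y_w(-1)=1/2$ at $w=(1,1)$. Then $\widetilde\chi$ has eigenvalue $1$, and all eigenvalues in depth one remain at least $1$. The compression of $\Delta$ to the functions $f$ supported on $\{a=2\}$ has diagonal entries $1,3$ and off-diagonal entries $-1/2$. Hence $\psi(\Gn)\leq2-\sqrt5/2<1$.
\end{exa}

The example in \cite[Section 5]{Ghosh} shows that a character $\widetilde\chi$ can carry the gap. The next one shows that adding these characters to $\mathcal R_n$ is not enough.

\begin{exa}[The twists of $\mathcal R_n$ are needed]
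Let $n\geq3$. Put $x_{u,v}(\pm1)=A$ for $u<v<n$, put $x_{1,n}(\pm1)=1/2$ and $y_n(-1)=A$, and set all other rates to zero. On $\V''$ and on $\widetilde\chi$ we have $\Delta\geq2A$, while $\gamma\to n/(n-1)$ as $A\to\infty$. In $\widetilde\chi\otimes\V''$, the function supported at the vertex $n$ is an eigenvector with eigenvalue $1$. So for large $A$ the gap is attained neither in $\mathcal R_n$ nor in $\widetilde\chi$.
\end{exa}

Our method is asymptotic and leaves the exact threshold open.

\begin{opqn}
What is the least $n_0$ for which Theorem \ref{thm:main} holds? Is it $9$, the lower bound given by Example \ref{ex:ladder}?
\end{opqn}

\begin{thebibliography}{99}
\bibitem{Alon} G. Alon, \emph{Spectral comparison on Specht modules and mixing of the interchange process}, arXiv:2610.22151.
\bibitem{AG} G. Alon and S. Ghosh, \emph{Spectral gap for the signed interchange process with arbitrary sets}, arXiv:2510.04244.
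\bibitem{AK} G. Alon and G. Kozma, \emph{Comparing with octopi}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020); arXiv:1811.10537.
\bibitem{AKP} G. Alon, G. Kozma and D. Puder, \emph{On the Aldous--Caputo spectral gap conjecture for hypergraphs}, Math. Proc. Cambridge Philos. Soc. 179 (2025), 259--298.
\bibitem{AY} H. Araki and S. Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. 81 (1981), 89--96.
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. 23 (2010), 831--851.
\bibitem{Cesi} F. Cesi, \emph{On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$}, Linear Algebra Appl. 586 (2020); arXiv:1807.11833.
\bibitem{Ghosh} S. Ghosh, \emph{Aldous-type spectral gap results for the complete monomial group}, arXiv:2309.12154.
\bibitem{LP} N. Levhari and D. Puder, \emph{Aldous-type spectral gaps in generalized symmetric groups}, arXiv:2605.22101.
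\bibitem{Liggett} T. M. Liggett, \emph{Interacting Particle Systems}, Springer, New York, 1985.
\bibitem{MS} A. Mishra and M. K. Srinivasan, \emph{The Okounkov--Vershik approach to the representation theory of $G\sim S_n$}, J. Algebraic Combin. 44 (2016), 519--560.
\bibitem{Zhu} H. Zhu, \emph{Random walks on wreath products and spectral gaps for coloured interchange processes}, arXiv:2608.20613.
\end{thebibliography}
\end{document}
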